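\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bF}{\mathbf F}
\newcommand{\eone}{\mathbf e_1}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fw}{\mathfrak w}
\newcommand{\id}{\mathrm{id}}
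\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Asymptotic stability and sharp relaxation of balanced states\\ in a rotating Boussinesq strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a rotating Boussinesq flow with two undiffused scalar labels between a stress-free wall and a Navier-slip wall. Jiang and Wang proved relaxation to a strictly stable equilibrium under the assumption that the label maps stay under control for all time, and asked whether small perturbations propagate this control. We prove that every strictly stable balanced state attracts all its rearrangements that are small in the Lipschitz norm, with no compatibility condition on the scalars. The scalars converge uniformly at rate $t^{-1/2}$ and the velocity at rate $t^{-3/2}$. Arbitrary perturbations of the background that are small in $C^{1,\gamma}$, or in $H^s$ with $s>2$, converge to a nearby balanced state, which is the optimal transport state when the potential is vertical. For smooth data with a nonzero wall defect, the exact $L^r$ rate is $t^{-1/2-1/(2r)}$, $2\le r\le\infty$. The friction wall can create this defect from data supported in the interior, so Sobolev control of order greater than $3/2$ is not propagated. Examples show that the regularity assumptions are sharp in the scales $W^{1,r}$ and $H^s$.
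\end{abstract}

\noindent\textbf{Keywords.} Rotating Boussinesq system, asymptotic stability, geostrophic balance, boundary layer, optimal transport.

\smallskip
\noindent\textbf{MSC 2020.} 35B35, 35B40, 35Q35, 76E20.

\tableofcontents

\section{Introduction}

\subsection{Relaxation without a spectral gap}

In a zonal--vertical slice of a rotating fluid with viscosity only in the planar velocity, the density and the shifted meridional velocity are carried by one area-preserving flow. Viscosity brings the fluid to rest, but there are infinitely many balanced states at which it might stop. Near a stable state, a displacement of wavelength $\ell$ relaxes in a time of order $\ell^{-2}$. At time $t$ the scales below $t^{-1/2}$ are therefore still unrelaxed, and the difficulty is to keep the flow from deforming them.

The usual way to do this is to prove that $\|\nabla\bu\|_{L^\infty}$ is integrable in time. In the present problem that integral can diverge for arbitrarily small smooth data. We prove stability in a norm that does not need it to converge.

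\subsection{Relation to earlier work}

The model, its global solutions and its linear theory are due to Jiang and Wang \cite{JW}. They prove nonlinear instability when a pointwise sign condition fails. For monotone vertical potentials they prove Lyapunov stability in $L^2$ in the complementary case \cite[Theorems 3.15 and 3.16]{JW}. Their convergence theorems for the nonlinear problem are conditional. Write $d(t)$ for the displacement of the labels. For a strictly stable vertical background, \cite[Theorem 3.19]{JW} gives the $L^2$ rate $t^{-1/2}$ if $\|Dd(t)\|_{L^\infty}$ is assumed small for all large times. It gives the rate $t^{-m/2}$ if $d(t)$ is assumed bounded in $H^m$, $m>2$. Whether small compatible data yield such bounds is left open in \cite[Section 7]{JW}. Similarly, convergence to the optimal transport state is characterized in \cite[Theorem 3.12]{JW} by an equality that involves the whole trajectory. We use their label maps, their determinant identity and their computation of the deformation at the stress-free wall.

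For a vertical potential the system is closely related to Brenier's generalized Boussinesq equations \cite{Brenier09}, which connect convection with the rearrangement flow of Angenent, Haker and Tannenbaum \cite{AHT}. For the latter flow, Nguyen and Nguyen \cite{NN} proved convergence to the optimal rearrangement near uniformly convex potentials. Their velocity obeys Darcy's law, so there is a spectral gap and the convergence is exponential.

Without rotation, asymptotic stability of viscous stratified flow is known for smooth perturbations satisfying wall conditions. See \cite{DS,JK} for stress-free walls, and Park \cite{Park} for no-slip walls and data in $H^4\cap H^2_0$. Dalibard, Guillod and Leblond \cite{DGL} proved stability for Stokes--transport and showed that wall layers determine the decay rate. These problems have one scalar and a degenerate restoring force. They neither contain nor are contained in the problem studied here.

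Our resolvent estimate uses the blow-up and Liouville method that Abe and Giga introduced for the Stokes semigroup on bounded functions \cite{AG,Abe}; see also \cite{AGH}. The use of scale-invariant, time-weighted norms for Lipschitz-small data is in the spirit of Koch and Lamm \cite{KL}.

\subsection{Main results and methods}

We answer the question of Jiang and Wang in both of its forms. Lipschitz control is propagated from all small data, compatible or not. This gives unconditional asymptotic stability for every strictly stable balanced state, including potentials that depend on both coordinates. Sobolev control is not propagated, even from data that vanish near the walls. We also find the exact decay rates and show what fails under weaker assumptions. The statements are in Section~\ref{sec:results}.

The proof rests on the identity
\[
 X_t-\id=d(0)-d(t)\circ X_t
\]
for the flow map. If $d(t)$ has size $t^{-1/2}$ and $X_t$ is smooth on the scale $t^{-1/2}$, then $X_t$ behaves like a mollification of the initial label map. It is then uniformly Lipschitz, whatever the total strain. Moreover, $Dd(t)$ splits into a rough part bounded by the data and a part that is smooth on that scale. We restart the linear evolution at time $t/\Lambda$, with $\Lambda$ large. The smooth part has relaxed by time $t$, so nonlinear errors from earlier scales do not accumulate. This step requires a maximum-norm resolvent estimate with no logarithmic loss.

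Section~\ref{sec:flow} contains the flow estimates, Section~\ref{sec:linear} the linear theory and Section~\ref{sec:nonlinear} the proofs of the theorems. Local Stokes estimates are collected in Appendix~\ref{sec:stokes}.

\section{The model and its steady states}\label{sec:model}

Let $\Omega=\T\times(0,h)$ with $\T=\R/2\pi\mathbb Z$, write $\bx=(x,z)$, and fix $f,\nu,\alpha>0$. The potential $\Psi$ and the background density $\rho_s$ are smooth on $\overline\Omega$, even in $x$, and satisfy $\nabla\rho_s=\delta\nabla\Psi$ with $\delta$ bounded. The meridional background is $v_s=a_0x+a_1$, and $\beta_f=f+a_0$. With $\bu=(u,w)$, the perturbations solve
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\rho_t+\bu\cdot\nabla\rho=-\bu\cdot\nabla\rho_s,\qquad v_t+\bu\cdot\nabla v=-\beta_fu,\\
&\bu_t+\bu\cdot\nabla\bu=\nu\Delta\bu-\nabla p+fv\eone-\rho\nabla\Psi,\qquad \dv\bu=0,
\end{aligned}\right.
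\end{equation}
with a mean-zero pressure and the wall conditions
\begin{equation}\label{eq:walls}
 w|_{z=0,h}=0,\qquad u_z|_{z=h}=0,\qquad (u_z-\alpha u)|_{z=0}=0 .
\end{equation}
The fields $\rho,w,p$ are even in $x$, and $u,v$ are odd. A vector field with the symmetry of $\bu$ is said to have the velocity parity. The half cells are $\Omega_+=(0,\pi)\times(0,h)$ and its mirror image $\Omega_-$. On the lifted strip $\R\times[0,h]$ we define the labels
\[
 Z=(R,M)=Z_s+(\rho,v),\qquad Z_s=(\rho_s,\beta_fx+a_1).
\]

All data below have these parities. The scalars $(\rho_0,v_0)$ are Lipschitz, and $\bu_0\in H^2$ is solenoidal and satisfies \eqref{eq:walls}. By \cite[Theorem 3.8 and its proof]{JW} there is a unique global solution, with
\[
 \bu\in C([0,\infty);H^2)\cap L^2_{\rm loc}([0,\infty);W^{2,4}),\qquad
 \bu_t\in C([0,\infty);L^2)\cap L^2(0,\infty;H^1),
\]
and the time derivative of the momentum equation may be tested with $\bu_t$. The flow maps $X_t$ are area-preserving $C^1$ diffeomorphisms that preserve each half cell, and $Z(t)=Z_0\circ X_t^{-1}$.

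\subsection{Strictly stable balanced states}

Put $\sB q=fq_2\eone-q_1\nabla\Psi$ for $q\in\R^2$. A pair $Z_*=(R_*,M_*)$, with $Z_*-Z_s$ periodic and of the prescribed parity, is \emph{balanced} if $\sB(Z_*-Z_s)=\nabla p_*$ for a periodic mean-zero $p_*$. Every weak $L^2$ limit point of $Z(t)$ as $t\to\infty$ is balanced \cite[Theorem 3.9]{JW}. For a balanced state the matrix
\[
 \sH=\sB\,DZ_*=f\eone\otimes\nabla M_*-\nabla\Psi\otimes\nabla R_*=D(\sB Z_*)+R_*D^2\Psi
\]
is symmetric, because $\sB Z_*$ is curl free. Fix $0<\gamma<1$. We call $Z_*$ \emph{strictly stable} if $DZ_*\in C^\gamma(\overline\Omega)$ and $\sH\ge c_0I$ for some $c_0>0$. For $Z_*=Z_s$, the matrix $-\sH$ is the one in the instability criterion of \cite[Theorem 3.1]{JW}, and strict stability means
\begin{equation}\label{eq:strict}
 \beta_f>0,\qquad \partial_z\rho_s\,\partial_z\Psi<0\quad\text{on }\overline\Omega .
\end{equation}

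A \emph{label map} is an area-preserving bi-Lipschitz homeomorphism $S$ of the closed lifted strip that preserves each wall, and for which $S-\id$ is periodic with the velocity parity. If $Z_0=Z_*\circ S_0$, we set
\[
 S_t=S_0\circ X_t^{-1},\qquad d(t)=S_t-\id,\qquad q=Z-Z_*=Z_*\circ S_t-Z_*,\qquad \bF=\sB q,
\]
and $d_0=d(0)$. The two components of $d$ are $d_1,d_2$.

\subsection{Notation}

We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, $[\cdot]_\theta$ for the H\"older seminorm, $\jb t=1+t$ and $\nabla^\perp=(-\partial_z,\partial_x)$. Let $\cV$ be the space of periodic solenoidal $H^1$ fields tangent to the walls, with no parity imposed. Let $\mathcal H$ be its $L^2$ closure and $\mathbb P$ the orthogonal projection onto $\mathcal H$. The form
\[
 a(V,W)=\int_\Omega\nabla V:\nabla\overline W+\alpha\int_\T V_1\overline{W_1}(x,0)\,dx
\]
is coercive on $\cV$. Its operator $A$ has as domain the fields in $\cV\cap H^2$ that satisfy \eqref{eq:walls}. The steady Stokes problem with force $G$ obeys $\|V\|_{H^2}+\|p\|_{H^1}\le C\|G\|_2$ \cite[Lemma A.1 and its proof]{JW}. In this notation,
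\begin{align}
 \bu_t+\nu A\bu&=\mathbb P(\bF-\bu\cdot\nabla\bu),\label{eq:u}\\
 \bF_t+\sH\bu&=-\dv(\bF\otimes\bu)+(\bu\cdot\nabla\sB)q,\label{eq:F}\\
 \partial_td+\bu&=-\bu\cdot\nabla d,\label{eq:d}
\end{align}
and Taylor's formula gives
\begin{equation}\label{eq:rem}
 \bF=\sH d+\mathcal R,\qquad |\mathcal R|\le C|d|^{1+\gamma}.
\end{equation}
Unless stated otherwise, constants depend only on the fixed parameters, $\Psi$, $\gamma$, $c_0$ and an upper bound for $\|DZ_*\|_{C^\gamma}$.

\section{Main results}\label{sec:results}

\subsection{Nonlinear asymptotic stability}

The first theorem concerns rearrangements of an arbitrary strictly stable state. The second treats general perturbations of the background. They are proved in Sections~\ref{sec:main-proof} and \ref{sec:selection-proof}.

\begin{theorem}\label{thm:main}
Let $Z_*$ be a strictly stable balanced state. There are $\epsilon_0,C>0$ with the following property. Suppose that $Z_0=Z_*\circ S_0$ for a label map $S_0$, and that
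\[
 \epsilon:=\|S_0-\id\|_{W^{1,\infty}}+\|\bu_0\|_{H^2}\le\epsilon_0 .
\]
Then, for all $t\ge0$,
\begin{align}
 \|Dd(t)\|_\infty+\|DX_t-I\|_\infty&\le C\epsilon,\label{eq:main1}\\
 \|d(t)\|_\infty+\|Z(t)-Z_*\|_\infty+\|\bu(t)\|_{H^2}+\|p(t)-p_*\|_{H^1}&\le C\epsilon\jb t^{-1/2},\label{eq:main2}\\
 \|\bu(t)\|_\infty+\|\bu_t(t)\|_2&\le C\epsilon\jb t^{-3/2},\label{eq:main3}
\end{align}
and $\int_0^t\|\nabla\bu\|_\infty\,ds\le C\epsilon\log(2+t)$. In particular, $X_t\to S_0$ uniformly.
\end{theorem}

\begin{theorem}\label{thm:selection}
Assume \eqref{eq:strict}, and let $\epsilon$ be sufficiently small.
\begin{enumerate}[(1)]
\item Suppose that $\|(\rho_0,v_0)\|_{W^{1,\infty}}+\|\bu_0\|_{H^2}\le\epsilon$ and that $Z_0$ has the joint distribution of $Z_s$ on each half cell. Then \eqref{eq:main1}--\eqref{eq:main3} hold with $Z_*=Z_s$.
\item Suppose only that $\|(\rho_0,v_0)\|_{C^{1,\gamma}}+\|\bu_0\|_{H^2}\le\epsilon$. Then there is a strictly stable balanced state $Z_*$, with the joint distribution of $Z_0$ on each half cell and with $\|Z_*-Z_s\|_{C^{1,\gamma}}\le C\epsilon$, for which \eqref{eq:main1}--\eqref{eq:main3} hold. If $\|(\rho_0,v_0)\|_{H^s}+\|\bu_0\|_{H^2}\le\epsilon$ for some $s>2$, then also
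\[
 \|Z(t)-Z_*\|_2\le C\epsilon\jb t^{-3/4}.
\]
\item If $\Psi=\Psi(z)$, the state in part (2) is the unique minimizer of $\int_\Omega(R\Psi-fxM)$ among the pairs with the joint distribution of $Z_0$ on each half cell.
\end{enumerate}
In parts (1) and (2), $\|(\rho,v)(t)\|_{W^{1,\infty}}\le C\epsilon$ for all $t\ge0$.
\end{theorem}

On a fixed distribution class, the quadratic cost of \cite[Theorem 3.12]{JW} is an increasing affine function of the integral in part (3). Thus the limit is the optimizer of that theorem, and all these trajectories attain its transport bound. If instead the background matrix $\sH$ has a negative direction somewhere, the background is nonlinearly unstable \cite[Theorem 3.15]{JW}. Asymptotic stability of a background is therefore decided except when $\sH$ is semidefinite and somewhere singular.

\subsection{Sharp rates and wall layers}

Suppose that $S_0$ in Theorem~\ref{thm:main} is $C^1$, and let $\xi_t(a)=X_{t,1}(a,0)$ be the flow along the bottom. We define the \emph{wall defects}
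\begin{equation}\label{eq:defects}
 \fw_h=\frac{\partial_zS_{0,1}}{\partial_xS_{0,1}}(\cdot,h),\qquad
 \fw_0=\frac{\partial_zS_{0,1}}{\partial_xS_{0,1}}(\cdot,0)-\alpha\int_0^\infty\frac{\partial_t\xi_t}{(\partial_a\xi_t)^2}\,dt .
\end{equation}
The integral converges uniformly by \eqref{eq:main1} and \eqref{eq:main3}. For $Z_*=Z_s$, the top defect is nonzero exactly when $\partial_zv_0\not\equiv0$ on $z=h$, that is, when the wall invariant of \cite[Proposition 3.21]{JW} is positive. The bottom defect depends on the whole history of the flow. See Sections~\ref{sec:rates-proof} and \ref{sec:friction-proof} for the proofs.

\begin{theorem}\label{thm:rates}
In Theorem~\ref{thm:main}, with $\epsilon_0$ decreased if necessary, the following hold.
\begin{enumerate}[(1)]
\item If $d_0\in H^2$, then for $2\le r\le\infty$,
\[
 \|d(t)\|_r+\|Z(t)-Z_*\|_r\le C(\epsilon+\|d_0\|_{H^2})\jb t^{-\frac12-\frac1{2r}} .
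\]
\item If $d_0\in C^1(\overline\Omega)$ and one wall defect is not identically zero, then the total strain $\int_0^\infty\|\nabla\bu\|_\infty\,dt$ is infinite. For $2\le r\le\infty$ and all large $t$,
\[
 \|Z(t)-Z_*\|_r\ge c\,t^{-\frac12-\frac1{2r}} ,
\]
where $c>0$ depends on the solution. If also $d_0\in H^2$, then $\|d(t)\|_{H^m}\ge c_mt^{(2m-3)/4}$ for every $m>3/2$ and all large $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:friction}
For every strictly stable $Z_*$ there are smooth solenoidal fields $\by_0,\by_1$, with the velocity parity and with supports away from the walls, that have the following property. Let $S_0$ be the flow of $-\by_0$ at time $\epsilon$, and let $\bu_0=\epsilon\by_1$. Then $\fw_0\not\equiv0$ for all sufficiently small $\epsilon>0$.
\end{theorem}

These data satisfy $S_0=\id$ and $\bu_0=0$ near the walls, and they are small in every $C^k$ norm. Nevertheless $\|Z(t)-Z_*\|_2\asymp t^{-3/4}$, and the $H^m$ bound assumed in \cite[Theorem 3.19(2)]{JW} fails for every $m>2$.

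\subsection{Optimality of the hypotheses}

For vertical backgrounds, the stationary folds of \cite[Proposition 3.18]{JW} have the reference distribution and are arbitrarily small in $W^{1,r}$ for each finite $r$. Hence $W^{1,\infty}$ cannot be replaced by $W^{1,r}$ in Theorem~\ref{thm:selection}(1). The next result, proved in Section~\ref{sec:examples}, concerns parts (2) and (3).

\begin{proposition}\label{prop:optimal}
\leavevmode
\begin{enumerate}[(1)]
\item Assume \eqref{eq:strict} and $\Psi=\Psi(z)$. There are smooth stationary perturbations, arbitrarily small in $H^2$, that do not minimize $\int_\Omega(R\Psi-fxM)$ in their distribution class.
\item Let $\Psi=z$, $\rho_s=-z$, $f=1$ and $a_0=a_1=0$. There are smooth data with $\bu_0=0$ and $\|(\rho_0,v_0)\|_{C^1}$ arbitrarily small for which, in the operator norm,
\[
 \liminf_{t\to\infty}\|D(\rho,v)(t)\|_\infty\ge1 .
\]
\end{enumerate}
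\end{proposition}

Thus Lipschitz stability is false if both the distribution constraint and the H\"older exponent are dropped.

\section{Transport estimates and the flow map}\label{sec:flow}

\subsection{Area preservation}

A displacement is not solenoidal, but its gradient part is quadratically small.

\begin{lemma}\label{lem:area}
Let $\id+d$ be a label map with $\|Dd\|_\infty\le1/2$. Then $\dv d=-\det Dd$, and for smooth periodic $\phi$,
\begin{equation}\label{eq:area}
 \Bigl|\int_\Omega d\cdot\nabla\phi\Bigr|\le C\|d\|_\infty^2\|D^2\phi\|_1,\qquad
 \Bigl|\int_\Omega d\cdot\nabla\phi\Bigr|\le C\|Dd\|_\infty\|d\|_2\|\nabla\phi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The identity restates $\det(I+Dd)=1$. Since $\int\phi(\bx+d)=\int\phi$, Taylor's formula gives
\[
 \int_\Omega d\cdot\nabla\phi=-\int_0^1(1-s)\int_\Omega D^2\phi(\bx+sd)(d,d)\,d\bx\,ds .
\]
Each map $\id+sd$ is injective from the strip into itself, with Jacobian at least $1/4$. This proves the first bound. For the second, as in \cite{JW}, write $\det Dd=\dv(d_1\partial_zd_2,-d_1\partial_xd_2)$. This field is tangent to the walls because $d_2$ vanishes there, and we integrate by parts twice.
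\end{proof}

\subsection{Regularity of the flow on the diffusive scale}

In the setting of Theorem~\ref{thm:main}, put
\[
 \cN=\cN(T)=\epsilon+\sup_{0\le t\le T}\bigl(\jb t^{1/2}\|d(t)\|_\infty+\jb t^{3/2}\|\bu(t)\|_\infty\bigr).
\]
We work on an interval $[0,T]$ on which
\begin{equation}\label{eq:boot}
 \|DX_t-I\|_\infty\le\tfrac14,\qquad \cN\le\cN_* .
\end{equation}

\begin{lemma}\label{lem:flow}
If $\cN_*$ is below a fixed threshold, then for $0\le s\le t\le T$,
\begin{gather}
 \|\bu_t\|_2\le C\cN\jb t^{-3/2},\qquad \|\bu\|_{H^2}+\|p-p_*\|_{H^1}\le C(\|d\|_2+\|\bu_t\|_2),\label{eq:fl1}\\
 \int_s^t\|\nabla\bu\|_\infty\,ds'\le C\cN\bigl(1+\log(\jb t/\jb s)\bigr),\label{eq:fl2}\\
 \|DX_t-I\|_\infty+\|Dd(t)\|_\infty+\jb t^{-1/4}[DX_t]_{1/2}\le C\cN,\label{eq:fl3}\\
 \|d(t)\|_\infty+\|\bu(t)\|_\infty\le Ce^{Ct}\epsilon .\label{eq:fl4}
\end{gather}
Moreover, $Dd(t)=K_0+K_1$, where
\begin{equation}\label{eq:split}
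\begin{gathered}
 \|K_0\|_\infty\le C\epsilon,\qquad [K_1]_{1/2}\le C\cN\jb t^{1/4},\\
 |(K_1)_{12}|\le C\bigl(\epsilon+\cN\jb t^{-1/2}+\cN^2\bigr)\quad\text{on the walls}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
\textit{The acceleration.}
By \eqref{eq:boot}, $DZ$ is bounded. Hence $\|\bF_t\|_2=\|\sB(\bu\cdot\nabla Z)\|_2\le C\|\bu\|_2$. We differentiate \eqref{eq:u} in time and test with $\bu_t$. After an integration by parts, the convection term is at most $C\|\bu\|_\infty\|\bu_t\|_{H^1}^2$ and can be absorbed. Thus
\begin{equation}\label{eq:acc}
 \frac{d}{dt}\|\bu_t\|_2^2+c\|\bu_t\|_{H^1}^2\le C\|\bu\|_2^2,\qquad \|\bu_t(0)\|_2\le C\epsilon .
\end{equation}
With $I_t=[t,t+1]\cap[0,T]$, it follows that
\[
 \|\bu_t(t)\|_2+\|\bu_t\|_{L^2(I_t;H^1)}\le C\cN\jb t^{-3/2}.
\]
The steady Stokes estimate gives the second part of \eqref{eq:fl1}, since $|\bF|\le C|d|$ and the term $\|\bu\|_\infty\|\nabla\bu\|_2$ can be absorbed.

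Testing \eqref{eq:u} with $\bu$ and \eqref{eq:d} with $d$ gives $\|\bu\|_2+\|d\|_2\le Ce^{Ct}\epsilon$. By \eqref{eq:acc} and \eqref{eq:fl1}, $\|\bu\|_{H^2}$ has the same type of bound. Integrating \eqref{eq:d} along trajectories proves \eqref{eq:fl4}.

\step{The strain.}
Apply \eqref{eq:local2} with $r=r_0\jb t^{-1/2}$ and $\nu G=\bF-\bu_t-\bu\cdot\nabla\bu$. We have $\|\bF\|_\infty\le C\cN\jb t^{-1/2}$ and $\|\bu\cdot\nabla\bu\|_4\le C\|\bu\|_\infty\|\bu\|_{H^2}\le C\cN\jb t^{-2}$. Therefore
\[
 \|\nabla\bu\|_\infty+\jb t^{-1/4}[\nabla\bu]_{1/2}\le C\bigl(\cN\jb t^{-1}+\|\bu_t\|_{H^1}\bigr).
\]
The integral of the right side over $I_t$ is at most $C\cN\jb t^{-1}$, and summation gives \eqref{eq:fl2}. Since $\partial_tDX_t=(\nabla\bu\circ X_t)DX_t$, Gronwall's inequality yields
\begin{equation}\label{eq:gronwall}
 [DX_t]_{1/2}\le C\int_0^t(\jb t/\jb s)^{C\cN}[\nabla\bu(s)]_{1/2}\,ds\le C\cN\jb t^{1/4},
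\end{equation}
provided that $C\cN\le1/8$.

\step{The Lipschitz bound.}
From $S_t\circ X_t=S_0$ we obtain
\begin{equation}\label{eq:key}
 X_t-\id=d_0-d(t)\circ X_t .
\end{equation}
We compare a partial derivative of the left side with its difference quotient of step $\pm r$, choosing the sign so as to stay in the strip. This gives
\[
 \|DX_t-I\|_\infty\le C\bigl(\|Dd_0\|_\infty+r^{-1}\|d(t)\|_\infty+r^{1/2}[DX_t]_{1/2}\bigr)\le C\cN .
\]
With $Y=X_t^{-1}$ we have $d(t)=d_0\circ Y+Y-\id$. Set $K_0=(Dd_0\circ Y)DY$ and $K_1=DY-I$. Then \eqref{eq:fl3} and the first line of \eqref{eq:split} follow.

\step{The walls.}
On either wall, $\nabla\bu$ is upper triangular and trace free. Hence
\begin{equation}\label{eq:wallflow}
 DX_t=\begin{pmatrix}j&\sigma\\0&j^{-1}\end{pmatrix},\qquad
 \partial_t\Bigl(\frac\sigma j\Bigr)=\frac{u_z\circ X_t}{j^2},\qquad (K_1)_{12}\circ X_t=-\sigma .
\end{equation}
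At the top, $\sigma=0$. At the bottom, $j=\partial_a\xi_t$, and \eqref{eq:walls} gives
\begin{equation}\label{eq:bottom}
 \frac\sigma j=\alpha\int_0^t\frac{\partial_s\xi_s}{(\partial_a\xi_s)^2}\,ds=\alpha(\xi_t(a)-a)+O(\cN^2).
\end{equation}
Here we used $|j-1|\le C\cN$ and $\int_0^t\|\bu\|_\infty\,ds\le2\cN$. Finally, $|\xi_t(a)-a|\le\epsilon+\cN\jb t^{-1/2}$ by \eqref{eq:key}.
\end{proof}

\section{Linear relaxation}\label{sec:linear}

In this section the fields are complex valued. The matrix field $\sH$ is real and symmetric, with $\sH\ge c_0I$. The constants depend on it only through $c_0$ and a bound for $\|\sH\|_{C^\gamma}$.

\subsection{The quadratic pencil and its propagators}

For $V,W\in H^1$, put
\[
 \fp_\lambda(V,W)=\lambda^2(V,W)+\nu\lambda\,a(V,W)+(\sH V,W).
\]
There is $\vartheta\in(0,\pi/4)$ such that, on the sector $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\pi/2+\vartheta\}$,
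\begin{equation}\label{eq:coercive}
 |\fp_\lambda(V,V)|\ge c\bigl((1+|\lambda|^2)\|V\|_2^2+|\lambda|\,\|V\|_{H^1}^2\bigr),\qquad V\in\cV .
\end{equation}
This is a form of the sectorial bound in \cite[Theorem 3.2]{JW}. To verify it, let $\theta=\arg\lambda$, $y=\nu a(V,V)$ and $s=|\lambda|\|V\|_2^2+|\lambda|^{-1}(\sH V,V)$. The real part of $\lambda^{-1}\fp_\lambda(V,V)$ is $s\cos\theta+y$. The smaller summand of $s$ is at most $C\|V\|_2^2$, so the imaginary part has modulus at least $|\sin\theta|(s-C_1y)$. If $|\theta|\ge\pi/4$ and $s\ge2C_1y$, we use the imaginary part. Otherwise the real part is at least $c(s+y)$, provided that $\vartheta$ is small.

For $G\in L^2$, let $V=P_\lambda^{-1}G\in\cV$ solve $\fp_\lambda(V,W)=(G,W)$ for all $W\in\cV$. By \eqref{eq:coercive}, the Stokes estimate and Agmon's inequality,
\begin{equation}\label{eq:res2}
 (1+|\lambda|^2)\|V\|_2+|\lambda|\,\|V\|_{H^2}+|\lambda|^{1/2}(1+|\lambda|)\|V\|_\infty\le C\|G\|_2 .
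\end{equation}
Let $\Gamma_\tau$ be the boundary of $\Sigma\cap\{|\lambda|\ge1/\tau\}$, oriented upwards. For every real $s$,
\begin{equation}\label{eq:contour}
 \int_{\Gamma_\tau}|e^{\lambda\tau}|\,|\lambda|^s\,|d\lambda|\le C_s\tau^{-1-s}.
\end{equation}
Define
\[
 E(\tau)=\frac1{2\pi i}\int_{\Gamma_\tau}e^{\lambda\tau}P_\lambda^{-1}\,d\lambda,\qquad
 \cT(\tau)g=g-\int_0^\tau E(s)\sH g\,ds .
\]
The system $\bu_t+\nu A\bu=\mathbb P\bF$, $\bF_t=-\sH\bu$ is a bounded perturbation of the Stokes evolution. By the Laplace transform, its velocity is $E'(\tau)\bu(0)+E(\tau)\bF(0)$. If $\bF=\sH d$, then $d(\tau)=\cT(\tau)d(0)-E(\tau)\bu(0)$. With $V_\lambda=g-P_\lambda^{-1}\sH g$, Cauchy's theorem gives
\begin{equation}\label{eq:rep}
 \cT(\tau)g=\frac1{2\pi i}\int_{\Gamma_\tau}e^{\lambda\tau}V_\lambda\frac{d\lambda}\lambda,\qquad
 E(\tau)\sH g=-\frac1{2\pi i}\int_{\Gamma_\tau}e^{\lambda\tau}V_\lambda\,d\lambda .
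\end{equation}
For $g\in H^1$ and $W\in\cV$, we have
\begin{equation}\label{eq:Vlam}
 \fp_\lambda(V_\lambda,W)=\nu\lambda\,a(g,W)+\lambda^2(g,W).
\end{equation}
From \eqref{eq:res2} and \eqref{eq:contour},
\begin{equation}\label{eq:prop2}
 \|\cT(\tau)\|_{L^2\to L^2}+\jb\tau\|E(\tau)\|_{L^2\to L^2}+\tau^{1/2}\jb\tau\|E'(\tau)\|_{L^2\to L^\infty}\le C .
\end{equation}

\subsection{A resolvent estimate in the maximum norm}

We say that a functional $\mathfrak f$ on $\cV$ has the \emph{bound} $(k,b)$ if
\[
 |\mathfrak f(W)|\le k\|W\|_{W^{1,1}}+b\|W\|_1\qquad(W\in\cV).
\]
The next lemma uses two such bounds. The first is needed only at large scales, and it enters with an arbitrarily small factor.

\begin{lemma}\label{lem:resolvent}
For every $\eta>0$ there are $\ell_\eta\in(0,1)$ and $C_\eta$ with the following property. Let $\lambda\in\Sigma$ and $\ell=|\lambda|^{1/2}\le\ell_\eta$. Let $V\in H^1\cap C(\overline\Omega)$ be tangent to the walls. Suppose that $\fp_\lambda(V,\cdot)$ has the bounds $(k,b)$ and $(k',b')$, and that
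\begin{equation}\label{eq:divhyp}
 \ell^2\|\dv V\|_\infty\le k',\qquad \Bigl|\int_\Omega V\cdot\nabla\phi\Bigr|\le k'\|D^2\phi\|_1
\end{equation}
for all smooth periodic $\phi$. Then
\[
 \|V\|_\infty\le\eta\bigl(\ell^{-1}k+\ell^{-\gamma/2}b\bigr)+C_\eta\bigl(\ell^{-1}k'+b'\bigr).
\]
\end{lemma}

\begin{proof}
If the assertion fails for some $\eta$, there are sequences $\sH_n$, $\lambda_n$ and $V_n$ with $\ell_n\to0$ and
\begin{equation}\label{eq:contra}
 \|V_n\|_\infty=|V_n(\bx_n)|=1,\qquad
 \ell_n^{-1}k_n+\ell_n^{-\gamma/2}b_n\le\eta^{-1},\qquad \ell_n^{-1}k_n'+b_n'\to0 .
\end{equation}
After extraction, $\sH_n\to\sH_\infty$ uniformly, $\bx_n\to\bx_\infty$ and $\lambda_n/|\lambda_n|\to\mu\in\Sigma$. Put $\sH_0=\sH_\infty(\bx_\infty)$. For smooth $W\in\cV$, integration by parts and the trace theorem give $|a(V_n,W)|\le C\|W\|_{W^{2,1}}$. Hence
\begin{equation}\label{eq:darcy}
 |(\sH_nV_n,W)|\le k_n\|W\|_{W^{1,1}}+b_n\|W\|_1+C\ell_n^2\|W\|_{W^{2,1}} .
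\end{equation}
By \eqref{eq:divhyp} and \eqref{eq:darcy}, any weak-$*$ limit $V_\infty$ of $V_n$ belongs to $\mathcal H$ and satisfies $\mathbb P\sH_\infty V_\infty=0$. Positivity gives $V_\infty=0$. Thus
\begin{equation}\label{eq:weak}
 V_n\rightharpoonup0\quad\text{weakly-$*$ in }L^\infty(\Omega).
\end{equation}

\step{The blow-up limit.}
By the Hahn--Banach theorem and the bound $(k_n',b_n')$, we may write
\[
 a(V_n,W)=\int_\Omega K_n:\nabla\overline W+G_n\cdot\overline W,\qquad
 \|K_n\|_\infty\le Ck_n'\ell_n^{-2},\quad \|G_n\|_\infty\le C\ell_n^{-2}.
\]
Estimate \eqref{eq:local1} with $r=\ell_n$ shows that the fields $V_n(\bx_n+\ell_n\,\cdot)$ are locally bounded in $W^{1,4}$. If $\bx_n$ stays within $O(\ell_n)$ of a wall, we center the rescaling at the nearest wall point instead. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a bounded nonzero field $V$ on a plane or a half-plane. This field is solenoidal by \eqref{eq:divhyp}, and it is tangent to the boundary.

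A rescaled test field has $W^{1,1}$ norm $O(\ell_n)$ and $L^1$ norm $O(\ell_n^2)$. Its pairing with $\fp_{\lambda_n}(V_n,\cdot)$ is therefore $o(\ell_n^2)$, while the friction term is $O(\ell_n^3)$. Dividing by $\ell_n^2$, we obtain
\begin{equation}\label{eq:limit}
 \nu\mu\int\nabla V:\nabla\overline W+\int\sH_0V\cdot\overline W=0
\end{equation}
for all solenoidal $H^1$ fields $W$ that have bounded support and are tangent to the boundary.

\step{The limit is constant.}
Write $V=\nabla^\perp\psi$, with $\psi=0$ on the boundary if there is one. Test \eqref{eq:limit} with $\nabla^\perp(\chi^4\psi)$, where $\chi$ is a cutoff between the balls $B_\varrho$ and $B_{2\varrho}$ and $\varrho\ge1$. Since $|\mu s+s'|\ge c(s+s')$ for $s,s'\ge0$, Young's inequality gives
\[
 \int_{B_\varrho}|\nabla\psi|^2+|D^2\psi|^2\le C\varrho^{-2}\int_{B_{2\varrho}}|\psi|^2+|\nabla\psi|^2 .
\]
The problem is invariant under translations parallel to the boundary, and under all translations in the plane. After mollifying in these directions, we may apply the inequality to the corresponding derivatives of $\psi$. Three applications, together with $|\psi|\le C(1+|\bx|)$, bound the integral of $|\partial^3\psi|^2$ over $B_\varrho$ by $C\varrho^{-2}$. These third derivatives therefore vanish.

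In the plane, $V$ is affine and bounded, hence constant. In a half-plane, $\psi$ is a polynomial in $x$. Boundedness of $\nabla\psi$ and the boundary condition then force $V=(V_1(z),0)$. By \eqref{eq:limit}, the function $-\nu\mu V_1''+(\sH_0)_{11}V_1$ is constant and $V_1'=0$ on the boundary. Since $\mu$ is not a negative real number, every bounded solution is constant. In both cases $V$ equals a constant $\mathbf c\ne0$.

\step{The constant is zero.}
Fix $N\ge1$ and a unit vector $\mathbf e$, and put $r=N\ell_n$. Let $\Pi$ be the half-plane that contains the strip and is bounded by the wall nearest to $\bx_n$. Let $\omega_n$ be a fixed smooth bump of integral one, rescaled so that it has support in $\Pi\cap B_r(\bx_n)$. We decompose
\[
 \omega_n\mathbf e=\sH_n(\bx_n)\nabla^\perp\psi_n+\nabla\phi_n\quad\text{in }\Pi,\qquad \psi_n|_{\partial\Pi}=0 .
\]
To construct this decomposition, write $\sH_n(\bx_n)=L^{\mathsf T}L$ with $L$ upper triangular and with positive diagonal. The substitution $\bx\mapsto L\bx$ preserves horizontal lines. It turns the problem into the Helmholtz decomposition in a half-plane, which is solved by reflection. The potentials are convolutions of the bump and its mirror image with first derivatives of the Newtonian kernel. Hence
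\[
 |D^j\psi_n|+|D^j\phi_n|\le C_j(r+|\bx-\bx_n|)^{-1-j},\qquad j\ge0 .
\]
Let $\chi_n$ be a cutoff about $\bx_n$ of small fixed radius, and put $W_n=\nabla^\perp(\chi_n\psi_n)\in\cV$. Then
\[
 \|W_n\|_1\le C\log(1/r),\qquad \|W_n\|_{W^{1,1}}+\|D^2(\chi_n\phi_n)\|_1\le Cr^{-1},\qquad \|W_n\|_{W^{2,1}}\le Cr^{-2}.
\]
For large $n$, we have $\omega_n\mathbf e=\sH_nW_n+\nabla(\chi_n\phi_n)+g_n$ in $\Omega$, where
\[
 g_n=(\sH_n(\bx_n)-\sH_n)W_n-\psi_n\sH_n(\bx_n)\nabla^\perp\chi_n-\phi_n\nabla\chi_n .
\]
The fields $g_n$ are bounded by $C|\bx-\bx_n|^{\gamma-2}$ and are equicontinuous away from $\bx_\infty$. They are therefore relatively compact in $L^1$, and \eqref{eq:weak} gives $\int V_n\cdot g_n\to0$. We pair the decomposition with $V_n$ and use \eqref{eq:divhyp}, \eqref{eq:contra} and \eqref{eq:darcy}:
\[
 |\mathbf c\cdot\mathbf e|=\lim_n\Bigl|\int V_n\cdot\omega_n\mathbf e\Bigr|
 \le C\limsup_n\Bigl(\frac{k_n+k_n'}{r}+b_n\log\frac1r+\frac{\ell_n^2}{r^2}\Bigr)
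 \le\frac C{\eta N}+\frac C{N^2}.
\]
Letting $N\to\infty$ gives $\mathbf c=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:prop}
Let $G\in L^\infty$, and let $K$ be a Lipschitz tensor whose normal flux vanishes on the walls. For $\tau>0$,
\begin{equation}\label{eq:propinf}
\begin{aligned}
 \|E(\tau)G\|_\infty&\le C\tau^{-1+\gamma/4}\|G\|_\infty,\\
 \|E(\tau)\dv K\|_\infty&\le C\bigl(\tau^{-1/2}\|K\|_\infty+e^{-c\tau}\|\dv K\|_\infty\bigr).
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:resolvent} with $\eta=1$ and both bounds equal to $(0,\|G\|_\infty)$, or to $(C\|K\|_\infty,0)$. Condition \eqref{eq:divhyp} is trivial for solenoidal fields. For $|\lambda|\le\ell_1^2$, this gives
\[
 \|P_\lambda^{-1}G\|_\infty\le C|\lambda|^{-\gamma/4}\|G\|_\infty,\qquad
 \|P_\lambda^{-1}\dv K\|_\infty\le C|\lambda|^{-1/2}\|K\|_\infty .
\]
For $|\lambda|\ge\ell_1^2$, estimate \eqref{eq:res2} gives $\|P_\lambda^{-1}\|_{L^2\to L^\infty}\le C|\lambda|^{-3/2}$. We integrate these bounds over $\Gamma_\tau$.
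\end{proof}

\section{Nonlinear dynamics}\label{sec:nonlinear}

\subsection{Propagation of Lipschitz control}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:boot}, and fix $\eta\in(0,1)$ and $\Lambda\ge2$. For $\Lambda\le t\le T$, put
\[
 t_0=t/\Lambda,\qquad \tau=t-t_0\in[t/2,t],\qquad d^0=d(t_0),
\]
and
\[
 \cN'=\epsilon+(\Lambda^{-1/4}+t_0^{-1/2})\cN+\Lambda\cN^2 .
\]

\step{The linear evolution of the displacement.}
By \eqref{eq:fl3} and the trace theorem, $a(d^0,\cdot)$ has the bound $(C\cN,0)$. To get a second bound, take $K_1$ from \eqref{eq:split} at time $t_0$. Extend it across the walls and mollify it on the scale $t^{-1/2}$. The resulting tensor $\widetilde K$ satisfies
\[
 \|K_1-\widetilde K\|_\infty+t^{-1/2}\|\nabla\widetilde K\|_\infty\le Ct^{-1/4}[K_1]_{1/2}\le C\Lambda^{-1/4}\cN .
\]
We integrate $\widetilde K:\nabla\overline W$ by parts. Since $W_2=0$ on the walls, the boundary term contains only $\widetilde K_{12}$, which is at most $C\cN'$ there. The tensors $K_0$ and $K_1-\widetilde K$ are also bounded by $C\cN'$, and so is the trace of $d^0$ in the friction term. Hence $a(d^0,\cdot)$ has the bound $(C\cN',Ct^{1/2}\cN')$.

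Let $\lambda\in\Gamma_\tau$, so that $\ell=|\lambda|^{1/2}\ge t^{-1/2}$, and let $V_\lambda=d^0-P_\lambda^{-1}\sH d^0$. If $\ell\le\ell_\eta$, then by \eqref{eq:Vlam} the functional $\fp_\lambda(V_\lambda,\cdot)$ has the bounds
\[
 (C\ell^2\cN,0)\qquad\text{and}\qquad(C\ell^2\cN',C\ell^2t^{1/2}\cN').
\]
Lemma~\ref{lem:area} gives \eqref{eq:divhyp} with $k'=C\ell^2\cN'$. Indeed, $\|\dv d^0\|_\infty\le C\cN^2$ and $\|d^0\|_\infty^2\le\Lambda\cN^2\ell^2$. By Lemma~\ref{lem:resolvent},
\[
 \|V_\lambda\|_\infty\le C\eta\ell\cN+C_\eta\cN'(\ell+\ell^2t^{1/2}).
\]
This also holds for $\ell\ge\ell_\eta$ after increasing $C_\eta$, because \eqref{eq:res2} then gives $\|V_\lambda\|_\infty\le C_\eta\|d^0\|_\infty\le C_\eta\cN'$. From \eqref{eq:rep} and \eqref{eq:contour} we conclude that
\begin{equation}\label{eq:linearpart}
 t^{1/2}\|\cT(\tau)d^0\|_\infty+t^{3/2}\|E(\tau)\sH d^0\|_\infty\le C\eta\cN+C_\eta\cN' .
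\end{equation}

\step{The remaining terms.}
For $t_0\le s\le t$, Duhamel's formula for \eqref{eq:u}--\eqref{eq:F} reads $\bu(s)=E(s-t_0)\sH d^0+\mathbf e(s)$, where
\begin{align*}
 \mathbf e(s)={}&E'(s-t_0)\bu(t_0)+E(s-t_0)\mathcal R(t_0)-\int_{t_0}^sE'(s-s')(\bu\cdot\nabla\bu)(s')\,ds'\\
 &+\int_{t_0}^sE(s-s')\bigl[-\dv(\bF\otimes\bu)+(\bu\cdot\nabla\sB)q\bigr](s')\,ds' .
\end{align*}
We have $Dq=(DZ_*\circ S_t)DS_t-DZ_*$, so $\|\bF\|_{W^{1,\infty}}\le C\cN^\gamma$. On $[t_0,t]$, Lemma~\ref{lem:flow} and \eqref{eq:rem} therefore give
\begin{align*}
 \|\bF\otimes\bu\|_\infty+\|(\bu\cdot\nabla\sB)q\|_\infty+\|\bu\cdot\nabla\bu\|_2&\le C_\Lambda\cN^2t^{-2},\\
 \|\dv(\bF\otimes\bu)\|_\infty&\le C_\Lambda\cN^{1+\gamma}t^{-3/2},\\
 \|\mathcal R\|_\infty&\le C_\Lambda\cN^{1+\gamma}t^{-(1+\gamma)/2}.
\end{align*}
Using \eqref{eq:prop2} for $E'$ and \eqref{eq:propinf} for $E$, and writing $s_0=s-t_0$, we obtain
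\[
 \|\mathbf e(s)\|_\infty\le C_\Lambda\Bigl(\cN t^{-3/2}s_0^{-1/2}\jb{s_0}^{-1}
 +\cN^{1+\gamma}t^{-(1+\gamma)/2}s_0^{-1+\gamma/4}+\cN^{1+\gamma}t^{-3/2}\Bigr).
\]
Consequently,
\begin{equation}\label{eq:errors}
 t^{3/2}\|\mathbf e(t)\|_\infty+t^{1/2}\int_{t_0}^t\|\mathbf e(s)\|_\infty\,ds\le C_\Lambda(t^{-1}+\cN^\gamma)\cN .
\end{equation}
Integrating \eqref{eq:d} gives
\[
 d(t)=\cT(\tau)d^0-\int_{t_0}^t\mathbf e\,ds-\int_{t_0}^t\bu\cdot\nabla d\,ds .
\]
By \eqref{eq:fl3}, the last integral is at most $C_\Lambda\cN^2t^{-1/2}$ in $L^\infty$.

\step{Closing the estimate.}
Combining \eqref{eq:linearpart} and \eqref{eq:errors}, we find
\[
 \jb t^{1/2}\|d(t)\|_\infty+\jb t^{3/2}\|\bu(t)\|_\infty
 \le\bigl(C\eta+C_\eta\Lambda^{-1/4}+C_{\eta,\Lambda}(t^{-1/2}+\cN^\gamma)\bigr)\cN+C_\eta\epsilon .
\]
Choose first $\eta$, then $\Lambda$, then $T_*\ge\Lambda$ and $\cN_*$, so that the coefficient of $\cN$ is at most $1/2$ for $t\ge T_*$. For $t\le T_*$, use \eqref{eq:fl4}. This gives $\cN\le C\epsilon$ with $C$ independent of $T$, and \eqref{eq:fl3} gives $\|DX_t-I\|_\infty\le C\epsilon$. For small $\epsilon_0$, both inequalities in \eqref{eq:boot} are thus strict. They hold at $T=0$ and their left sides are continuous in time, so they hold for all $T$. The assertions follow from Lemma~\ref{lem:flow} and \eqref{eq:key}.
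\end{proof}

\subsection{Sharp decay rates}\label{sec:rates-proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The matrix $DZ_*$ is uniformly continuous and invertible, since $\sH=\sB\,DZ_*$. Thus $|Z-Z_*|\asymp|d|$ for small $\epsilon_0$, and it suffices to estimate $d$.

\step{The upper bound.}
By \eqref{eq:main2} and interpolation, we need only treat $r=2$. Put
\[
 \cM=\epsilon+\|d_0\|_{H^2}+\sup_{t\le T}\jb t^{3/4}\|d(t)\|_2 .
\]
By \eqref{eq:fl1}, $\|\bu\|_{H^2}\le C\cM\jb t^{-3/4}$. Differentiating the flow equation twice and arguing as in \eqref{eq:gronwall} gives $\|D^2X_t\|_2\le C\cM\jb t^{1/4}$. The chain rule for $S_0\circ X_t^{-1}$ and interpolation yield
\[
 \|d(t)\|_{H^2}\le C\cM\jb t^{1/4},\qquad \|d(t)\|_{H^1}\le C\cM\jb t^{-1/4}.
\]
Define $t_0$, $\tau$ and $d^0$ as in Section~\ref{sec:main-proof}, with a new $\Lambda$. Duhamel's formula for \eqref{eq:u} and \eqref{eq:d} is
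\[
 d(t)=\cT(\tau)d^0-E(\tau)\bu(t_0)-\int_{t_0}^t\bigl[E(t-s)(\mathcal R-\bu\cdot\nabla\bu)+\cT(t-s)(\bu\cdot\nabla d)\bigr]ds .
\]
At time $s$ we have
\[
 \|\mathcal R\|_2\le C\epsilon^\gamma\cM s^{-3/4-\gamma/2},\qquad
 \|\bu\cdot\nabla\bu\|_2\le C\epsilon^2s^{-2},\qquad
 \|\bu\cdot\nabla d\|_2\le C\epsilon\cM s^{-7/4}.
\]
By \eqref{eq:prop2}, all terms except the first have $L^2$ norm at most $C_\Lambda(\epsilon+\epsilon^\gamma\cM)t^{-3/4}$.

For the first term, write $d^0=g+\nabla\phi$ with $g=\mathbb Pd^0$. By \eqref{eq:area}, $\|\nabla\phi\|_2\le C\epsilon\|d^0\|_2$, so $\cT(\tau)\nabla\phi$ obeys the same bound as the other terms. Neumann regularity gives $\|g\|_{H^2}\le C\|d^0\|_{H^2}$ and $\|g\|_{H^1}\le C\epsilon$. On the walls, $\partial_z\phi=0$, and hence $|\partial_zg_1|=|\partial_zd_1^0|\le C\epsilon$. Integration by parts and the trace inequality give
\[
 |a(g,W)|\le C\|d^0\|_{H^2}\|W\|_2+C\epsilon\|W\|_2^{1/2}\|W\|_{H^1}^{1/2}.
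\]
Take $W=V_\lambda=g-P_\lambda^{-1}\sH g$ in \eqref{eq:Vlam}. By \eqref{eq:coercive}, $\|V_\lambda\|_2\le C(|\lambda|\,\|d^0\|_{H^2}+\epsilon|\lambda|^{3/4})$. Then \eqref{eq:rep} gives
\[
 \|\cT(\tau)g\|_2\le C(\Lambda^{-1/4}\cM+\epsilon)t^{-3/4}.
\]
We have shown that
\[
 \jb t^{3/4}\|d(t)\|_2\le(C\Lambda^{-1/4}+C_\Lambda\epsilon^\gamma)\cM+C_\Lambda\epsilon
\]
for $\Lambda\le t\le T$. For $t\le\Lambda$, this follows from \eqref{eq:main2}. Choosing $\Lambda$ large and then $\epsilon_0$ small proves part (1).

\step{The lower bound.}
We have $DS_t\circ X_t=DS_0(DX_t)^{-1}$. On a wall, \eqref{eq:wallflow} therefore gives
\[
 (\partial_zd_1)(t)\circ X_t=j\,\partial_xS_{0,1}\Bigl(\frac{\partial_zS_{0,1}}{\partial_xS_{0,1}}-\frac\sigma j\Bigr).
\]
The prefactor is close to one. By \eqref{eq:bottom}, and since $\sigma=0$ at the top, the bracket converges uniformly to the wall defect. If this continuous function is nonzero, then $\partial_zd_1\circ X_t$ has one sign and modulus at least $c$ on a fixed wall interval for all large $t$. The matrix $DS_0$ is uniformly continuous and $[DX_t]_{1/2}\le Ct^{1/4}$. The same property, with $c/2$, thus holds up to a distance $c't^{-1/2}$ from the wall.

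Since $X_t$ is uniformly bi-Lipschitz, $|\partial_zd_1|\ge c/2$ with one sign on a rectangle of fixed width and height $c''t^{-1/2}$. Integration along vertical segments gives $\|d_1\|_r\ge ct^{-1/2-1/(2r)}$. Finite total strain would make $X_t$ converge to $S_0$ in $C^1$. We would then have $Dd\to0$ uniformly, which is excluded. Finally, the trace inequality
\[
 \|\nabla d\|_{L^2(\partial\Omega)}\le C_m\|d\|_2^{1-3/(2m)}\|d\|_{H^m}^{3/(2m)},\qquad m>3/2,
\]
from \cite[proof of Proposition 3.21]{JW}, together with part (1), gives the growth of the $H^m$ norm. By Sobolev extension the same argument applies on the half cells.
\end{proof}

\subsection{Selection of the balanced state}\label{sec:selection-proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
\textit{The reference distribution.}
By \eqref{eq:strict}, $Z_s$ is a smooth bi-Lipschitz map of the closed strip onto its image. Continuous maps with the same distribution on a closed half cell have the same range there. Thus $S_0=Z_s^{-1}\circ Z_0$ is a measure-preserving map of each closed half cell onto itself, and $\|S_0-\id\|_{W^{1,\infty}}\le C\epsilon$. For small $\epsilon$ it is a bi-Lipschitz homeomorphism of the strip, so it preserves the walls. Theorem~\ref{thm:main} gives part (1).

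\step{General data.}
We look for a label map $S=\id+d$ such that $Z_0\circ S^{-1}$ is balanced. Write $\{g,k\}=g_xk_z-g_zk_x$. The curl of $\sB Z$ is $f\{M,x\}-\{R,\Psi\}$. Pulling this expression back by $S$ leads to the equation
\[
 \mathcal G(d,Z_0):=\bigl(\det DS-1,\ f\{M_0,S_1\}-\{R_0,\Psi\circ S\}\bigr)=0 .
\]
Here $S_1$ is the first component of $S$. We let $d$ range over the small $C^{1,\gamma}$ fields that have the velocity parity and are tangent to the walls. Only the smooth function $\Psi$ is composed with $S$, so $\mathcal G$ is a smooth map of $(d,Z_0-Z_s)\in C^{1,\gamma}\times C^{1,\gamma}$. It takes values in the pairs of $C^\gamma$ functions whose first entry is even with mean zero and whose second entry is odd.

We have $\mathcal G(0,Z_s)=0$. The derivative in $d$ at this point is
\[
 \by\longmapsto(\dv\by,\,-\curl(\sH\by)),
\]
where $\sH$ is the background matrix. Write $\by=\nabla\phi+\nabla^\perp\psi$, with $\phi$ even and $\psi$ odd. The first component is a Neumann problem for $\phi$, and the second is then a uniformly elliptic Dirichlet problem for $\psi$. By Schauder theory, the derivative is an isomorphism.

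The implicit function theorem gives a solution $S_0$ with $\|S_0-\id\|_{C^{1,\gamma}}\le C\epsilon$, and this is a label map. The pair $Z_*=Z_0\circ S_0^{-1}$ satisfies $\|Z_*-Z_s\|_{C^{1,\gamma}}\le C\epsilon$. The field $\sB(Z_*-Z_s)$ is curl free and its horizontal component is odd, so it is a periodic gradient. Hence $Z_*$ is balanced and strictly stable, with uniform constants, and Theorem~\ref{thm:main} applies. The Lipschitz bound for $(\rho,v)$ in parts (1) and (2) follows from
\[
 Z-Z_s=(Z_*-Z_s)\circ S_t+(Z_s\circ S_t-Z_s).
\]

If $s>2$, then $H^s\subset W^{2,r}\subset C^{1,1-2/r}$ for some $r>2$. The space $W^{1,r}$ is an algebra, so the same construction works in $W^{2,r}$. It gives $\|d_0\|_{H^2}\le C\epsilon$, and Theorem~\ref{thm:rates}(1) completes part (2).

\step{Minimality.}
If $\Psi=\Psi(z)$, then $Y=(x,\Psi(z))$ maps each half cell diffeomorphically onto a rectangle. The balance says that $(fM_*,-R_*)=\nabla\Phi(Y)$ for a $C^2$ function $\Phi$. Differentiation gives $\sH=DY^{\mathsf T}(D^2\Phi)DY$, so $\Phi$ is convex. Let $\Phi^*$ be its conjugate. Fenchel's inequality gives
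\[
 \int_{\Omega_\pm}(fxM-R\Psi)\le\int_{\Omega_\pm}\bigl(\Phi(Y)+\Phi^*(fM,-R)\bigr).
\]
The right side depends only on the distribution of $(R,M)$. Equality holds exactly when $(fM,-R)=\nabla\Phi(Y)$ almost everywhere. This proves part (3).
\end{proof}

\subsection{Creation of a layer at the friction wall}\label{sec:friction-proof}

\begin{proof}[Proof of Theorem~\ref{thm:friction}]
All fields in this proof are real and have the velocity parity. Let $\mathcal D$ be the space of smooth solenoidal fields supported away from the walls. It is dense in the parity subspace of $\mathcal H$, as one sees by approximating odd stream functions in $H^1_0$. Consider
\begin{equation}\label{eq:second}
 \by_{tt}+\nu A\by_t+\mathbb P\sH\by=0,\qquad (\by,\by_t)(0)=(\by_0,\by_1).
\end{equation}
For data in $\mathcal H\times\mathcal H$, the energy identity gives
\begin{equation}\label{eq:linenergy}
 \|\by_t\|_{L^2(0,\infty;H^1)}\le C(\|\by_0\|_2+\|\by_1\|_2).
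\end{equation}
For data in $\mathcal D\times\mathcal D$, let $\zeta(t,a)$ be the horizontal component of $\by(t,a,0)$, so that $\zeta(0,\cdot)=0$.

\step{The second-order defect.}
Let $\bu^\epsilon$, $d^\epsilon$ be the solution described in the theorem, and put $\zeta^\epsilon=\xi_t(a)-a$. Since $S_0=\id$ near the walls and $X_t\to S_0$, we have $\int_0^\infty\zeta^\epsilon_t\,dt=0$. By Theorem~\ref{thm:main}, $|\zeta^\epsilon_t|\le C\epsilon\jb t^{-3/2}$ and $|\zeta^\epsilon_a|\le C\epsilon$. Expanding the denominator in \eqref{eq:defects} gives
\[
 \fw_0^\epsilon=2\alpha\int_0^\infty\zeta^\epsilon_t\zeta^\epsilon_a\,dt+O(\epsilon^3).
\]
The bounds \eqref{eq:main1}--\eqref{eq:main3} make $(\bu^\epsilon,d^\epsilon)/\epsilon$ relatively compact in $C([0,T]\times\overline\Omega)$ for each $T$. Every limit solves the linearized equations, so it equals $(\by_t,-\by)$. For each $t$, it follows that $\zeta_t^\epsilon/\epsilon\to\zeta_t$ uniformly and $\zeta_a^\epsilon/\epsilon\to\zeta_a$ weakly-$*$ in $L^\infty(\T)$. By dominated convergence,
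\[
 \epsilon^{-2}\fw_0^\epsilon\longrightarrow2\alpha Q,\qquad Q=\int_0^\infty\zeta_t\zeta_a\,dt,
\]
in distributions on $\T$. It remains to find data with $Q\ne0$.

\step{The quadratic form does not vanish.}
For data in $\mathcal D\times\mathcal D$, the field $\by$ is itself the time derivative of a solution of \eqref{eq:second}. That solution has data $(\widetilde\by_0,\by_0)$, where
\[
 \mathbb P\sH\widetilde\by_0=-\by_1+\nu\Delta\by_0 .
\]
The operator $\mathbb P\sH$ is an isomorphism of $\mathcal H$, and $\Delta\mathcal D\subset\mathcal D$. The pairs $(\widetilde\by_0,\by_0)$ are therefore dense in the parity subspace of $\mathcal H\times\mathcal H$. By \eqref{eq:linenergy}, we also have $\zeta\in H^1(0,\infty;H^{1/2}(\T))$.

Suppose that $Q=0$ for all data in $\mathcal D\times\mathcal D$. Polarization and an integration by parts in time give $\int_0^\infty(\zeta_t\zeta'_a-\zeta'\zeta_{ta})\,dt=0$ for any two such solutions. In other words,
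\begin{equation}\label{eq:wronskian}
 \int_0^\infty(g\,g'_a-g'g_a)\,dt=0\quad\text{in distributions on }\T,
\end{equation}
where $g=\zeta_t$ and $g'=\zeta'$. Each of $g,g'$ is the bottom trace of the time derivative of a solution of \eqref{eq:second}, and each set of data is dense. After testing against a smooth function, \eqref{eq:wronskian} is continuous in $g,g'\in L^2(0,\infty;H^{1/2})$. By \eqref{eq:linenergy}, it therefore holds for all pairs of solutions with data in $\mathcal H\times\mathcal H$.

Restarting the two solutions at time $s$ shows that the integral over $(s,\infty)$ also vanishes. For data $(0,\by_1)$ with $\by_1\in D(A)$, the integrand is continuous in time, so it vanishes at $t=0$. Take $\by_1=\nabla^\perp(\varphi(z)\sin kx)$ with $k=1,2$, where $\varphi$ vanishes near $z=h$ and
\[
 \varphi(0)=0,\qquad \varphi'(0)=-1,\qquad \varphi''(0)=-\alpha .
\]
These fields belong to $D(A)$ and have traces $\sin a$ and $\sin2a$. The integrand at $t=0$ is then $-2\sin^3a$, a contradiction.
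\end{proof}

\subsection{Examples at the critical regularity}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Since $H^3$ does not embed in $C^2$, there is $p\in C_c^\infty(\Omega_+)$, arbitrarily small in $H^3$, with $p_{xx}<-f\beta_f$ at some point. Extend it evenly and put $v=p_x/f$, $\rho=-p_z/\Psi'$ and $\bu=0$. This is a stationary solution with $M_x<0$ on an open set. Exchanging the labels of two small horizontally translated disks in that set lowers $\int(R\Psi-fxM)$. This proves part (1).

For part (2), put $T=(M,-R)=\id+(v,-\rho)$. The balance now says that $T$ is a gradient. We use the slowly changing eccentricity that underlies Wang's examples for the Monge--Amp\`ere equation \cite{Wang}. Take coordinates $y$, with polar form $(r,\theta)$, centered in a disk $B_{r_1}\Subset\Omega_+$. Let $\chi$ be smooth, equal to $0$ on $[0,\infty)$ and to $\log2$ on $(-\infty,-1]$. Define
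\[
 \Phi(y)=\tfrac12\bigl(e^{\kappa}y_1^2+e^{-\kappa}y_2^2\bigr),\qquad \kappa=\chi\bigl(\epsilon\log(r/r_1)\bigr).
\]
Then $D^2\Phi=\operatorname{diag}(e^\kappa,e^{-\kappa})+O(\epsilon)$ and $r|D^3\Phi|\le C\epsilon$. Thus $\nabla\Phi$ is a diffeomorphism with a convex potential. It is the identity outside the disk, and $D^2\Phi=\operatorname{diag}(2,1/2)$ near the center. It pushes Lebesgue measure to a smooth density $1+g$. The function $g$ has mean zero, vanishes near the center and outside the disk, and satisfies $|g|+r|\nabla g|\le C\epsilon$.

Let $\bar g(r)$ be the angular mean of $g$. The field
\[
 W=\Bigl(\frac1r\int_0^r\bar g(s)s\,ds\Bigr)\mathbf e_r+\Bigl(r\int_0^\theta(g-\bar g)\,d\theta'\Bigr)\mathbf e_\theta
\]
is smooth and supported in the closed disk. It satisfies $\dv W=g$ and $r^{-1}|W|+|\nabla W|\le C\epsilon$. Following Moser \cite{Moser}, let $T_0$ be the flow of $-W/(1+sg)$ from $s=0$ to $s=1$. It pushes Lebesgue measure to $1+g$, and $\|T_0-\id\|_{C^1}\le C\epsilon$. Extend $T_0-\id$ by the velocity parity and take $\bu_0=0$.

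Suppose that $\|DT(t_n)-I\|_\infty\le c<1$ along a sequence $t_n\to\infty$. A subsequence converges uniformly to a balanced map $T_\infty$ with $\|DT_\infty-I\|_\infty\le c$. On $\Omega_+$, this map is the gradient of a convex function and has the same distribution as $\nabla\Phi$. Such a gradient is unique by Brenier's theorem \cite{Brenier91}, so $T_\infty=\nabla\Phi$. This is impossible, because $|D^2\Phi-I|=1$ near the center.
\end{proof}

\section{Conclusions}

Strict positivity of $\sH$ implies nonlinear asymptotic stability, with no assumption on the future of the trajectory. The quantity that stays bounded is the Lipschitz norm of the flow. The total strain and the higher Sobolev norms need not stay bounded, because a layer of thickness $t^{-1/2}$ can form at either wall. When this layer is present, it fixes the exact decay rates of smooth solutions. At the friction wall, vanishing of the data near the boundary does not prevent it.

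Three questions are not settled here. The first is strong convergence for rearrangements far from the identity. The second is strong convergence for general data that are small only in $C^1$, for which Proposition~\ref{prop:optimal} rules out small Lipschitz control. The third is the semidefinite case, which includes $\beta_f=0$.

\appendix
\section{Local Stokes estimates at the mixed slip walls}\label{sec:stokes}

Put $r_0=\frac1{20}\min(1,h)$ and
\[
 |g|_r=\sup_{\bx\in\overline\Omega}r^{-1/2}\|g\|_{L^4(B_r(\bx)\cap\Omega)}\le\min\bigl(C\|g\|_\infty,\ r^{-1/2}\|g\|_4\bigr).
\]

\begin{lemma}\label{lem:local}
Let $V\in H^1\cap C(\overline\Omega)$ be tangent to the walls, and suppose that
\[
 a(V,W)=\int_\Omega K:\nabla\overline W+G\cdot\overline W\qquad(W\in\cV).
\]
For $0<r\le r_0$,
\begin{equation}\label{eq:local1}
 |\nabla V|_r\le C\bigl(r^{-1}\|V\|_\infty+\|K\|_\infty+\|\dv V\|_\infty+r|G|_r\bigr).
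\end{equation}
If $K=0$ and $\dv V=0$, then
\begin{equation}\label{eq:local2}
 \|\nabla V\|_\infty+r^{1/2}[\nabla V]_{1/2}\le C\bigl(r^{-1}\|V\|_\infty+r|G|_r\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For test fields supported near the bottom, the friction term equals $-\alpha\int_\Omega V_1(x,0)\partial_z\overline{W_1}$. It can be included in $K$ at the cost of $\alpha\|V\|_\infty$. We then extend $V_1$ evenly and $V_2$ oddly across the nearest wall. This gives a weak Stokes system in a full ball of radius $2r$, with reflected data.

Rescale to $r=1$ and subtract the whole-plane solution whose force, stress and divergence are the data restricted to the ball. By the Calder\'on--Zygmund inequality, that solution is bounded in $W^{1,4}$ of the ball by the data. The difference solves the homogeneous Stokes system and is therefore biharmonic. Its interior derivatives are controlled by its $L^2$ norm. Scaling back and covering proves \eqref{eq:local1}.

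In the second case, $V\in D(A)$. The vorticity $\omega=\curl V$ solves $-\Delta\omega=\curl G$, with $\omega=-\alpha V_1$ at the bottom and $\omega=0$ at the top. The local $W^{1,4}$ estimate for this Dirichlet problem gives
\[
 r|\nabla\omega|_r\le C\bigl(|\nabla V|_r+\|V\|_\infty+r|G|_r\bigr).
\]
The stream function solves $\Delta\psi=\omega$ and is constant on each wall. Its local $W^{3,4}$ estimate, together with \eqref{eq:local1}, bounds $|\nabla V|_r+r|D^2V|_r$ by the right side of \eqref{eq:local2}. Morrey's inequality completes the proof.
\end{proof}

\end{document}
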